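\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\KF}{\mathfrak{KF}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oK}{\overline{K}}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\iks}{iks}
\DeclareMathOperator{\Var}{Var}
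\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\title[Short proofs of rigidity for towers]{Short proofs of rigidity for towers of curve fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patakfalvi proved two rigidity theorems for towers of smooth curve fibrations over a curve. The first is a dichotomy over a projective base. The second, valid over any base, is the injectivity of the iterated Kodaira--Spencer map for two level towers of maximal variation.

We give short proofs of both. The second reduces to the trace and the determinant of a $2\times 2$ matrix. We also obtain their consequences for the locus $\KF_h$ of iterated Kodaira fibrations without compactifying any moduli space, and in a stronger form: every non-constant map from a smooth curve to $\KF_h$ is rigid.
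\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of curves over a fixed base cannot be deformed unless it is isotrivial. This is the rigidity half of the solution, by Parshin and Arakelov, of the Shafarevich conjecture over function fields. Throughout the article, a \emph{family of curves} is a smooth projective morphism whose fibers are connected curves of genus at least two. Rigidity is recalled in Definition \ref{def:rigid}.

\begin{thm}[\cite{Par68}, \cite{Ara71}]
\label{thm:AP}
A non-isotrivial family of curves over a smooth, not necessarily projective, curve is rigid.
\end{thm}

The other half, boundedness, holds for maps to the moduli stack $\fM_h$ of canonically polarized manifolds of any dimension \cite{KL10}. Rigidity does not: one may multiply a family by a constant factor and then deform that factor. Viehweg and Zuo \cite{VZ03} and Kov\'acs \cite{Kov05} found a sufficient condition, the injectivity of the iterated Kodaira--Spencer map, which is difficult to verify in examples. Patakfalvi \cite{Pat14} studied both rigidity and this condition in the following setting.

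\begin{notation}
\label{not:tower}
Let $U$ be a smooth curve, and let $f:X\to U$ be the composition of families of curves
\[
X=X_n\xrightarrow{f_n}X_{n-1}\xrightarrow{f_{n-1}}\cdots\xrightarrow{f_2}X_1\xrightarrow{f_1}X_0=U .
\]
The fibers of $f$ are canonically polarized (Remark \ref{rem:nef}).
\end{notation}

\subsection{Results of the paper}

Our purpose is to simplify the proofs of the two main theorems of \cite{Pat14}, which we now state.

\begin{thm}[Patakfalvi]
\label{thm:compact}
In Notation \ref{not:tower}, suppose that $U$ is projective.
\begin{enumerate}
\item If $\Var f_i\geq 1$ for every $i$, then $f$ is rigid.
\item If some $f_i$ is isotrivial, then there are a finite \'etale cover $U'\to U$, a family $W\to U'$ of canonically polarized manifolds, a canonically polarized manifold $Y$ with $\dim Y>0$, and a finite \'etale $U$-morphism $W\times Y\to X$. The family $W\times Y\to U'$ can be rigid only if $Y$ is rigid.
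\end{enumerate}
\end{thm}

\begin{thm}[Patakfalvi]
\label{thm:iks}
In Notation \ref{not:tower}, suppose that $n=2$ and $\Var f_2=2$. Then the iterated Kodaira--Spencer map $\iks_f$ is injective, and $f$ is rigid.
\end{thm}

The statement in \cite{Pat14} also assumes $\Var f_1=1$, which we do not need. Each of the two theorems has a corollary there about the following part of $\fM_h$.

\begin{defn}
An \emph{iterated Kodaira fibration} is a manifold $V$ admitting a sequence $V=V_n\to\cdots\to V_1$ of non-isotrivial families of curves, where $V_1$ is a smooth projective curve of genus at least two. These manifolds form the locus $\KF_h\subseteq\fM_h$.
\end{defn}

The corollaries say that a finite map $U\to\KF_h$ is rigid if $U$ is projective, or if it comes \'etale locally from a tower as in Theorem \ref{thm:iks}. We prove both at once, with neither restriction.

\begin{thm}
\label{thm:KF}
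Let $f:X\to U$ be a non-isotrivial family of canonically polarized manifolds over a smooth curve. If one fiber of $f$ is an iterated Kodaira fibration, then $f$ is rigid. In particular, every non-constant map $U\to\KF_h$ is rigid.
\end{thm}

\begin{rem}
The proofs are simpler than those of \cite{Pat14} in three respects.
\begin{enumerate}
\item For Theorem \ref{thm:compact}, one lemma on $\Isom$ schemes replaces Hom-stacks and their deformation theory. Arakelov's positivity theorem for fibered surfaces replaces the positivity theorems of Viehweg and Viehweg--Zuo.
\item The injectivity of $\iks_f$ is derived in \cite[\S6]{Pat14} from three propositions, which involve relative duality, the ampleness of a kernel bundle and a Dolbeault computation. We observe instead that $\iks_f=0$ produces a twisted endomorphism of $\sT_{X_1}$, one column of which consists of the Kodaira--Spencer classes of $f_2$. Its trace and determinant must vanish, and this contradicts $\Var f_2=2$.
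\item The remaining rigidity statements are reached in \cite[\S\S5,7]{Pat14} through twisted stable maps, the moduli of stable varieties, the criterion of \cite{VZ03,Kov05}, Brody hyperbolicity and the uniformization of stacky curves. We use none of these. We apply Theorem \ref{thm:AP} to the bottom curve of the fibration, which extends over the base by Oda's good reduction criterion.
\end{enumerate}
\end{rem}

\begin{rem}
Several ideas are taken from earlier work. The plan of Section \ref{sec:compact}, namely filtering $\sT_{X/U}$ and splitting the tower level by level, is that of \cite[\S4]{Pat14}. Taking the characteristic polynomial of a twisted endomorphism is familiar from Higgs bundles \cite{Hit87}. That deformations of Kodaira fibrations remain fibered goes back to Kas \cite{Kas68} and Jost--Yau \cite{JY83}; see \cite{Cat91} for general fibrations over curves. The first step of Proposition \ref{prop:bottom} is Horikawa's costability argument \cite{Hor76}, which also underlies \cite{Pat16}. Our use of Oda's criterion appears in Nagamachi's work on polycurves \cite{Nag18}. Building on it, Nagamachi and Takamatsu \cite{NT19} extend entire towers over regular bases, which gives an alternative to \cite[\S5]{Pat14}. We need only the lowest level, in codimension one.
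\end{rem}

\subsection{Organization of the paper}

Section \ref{sec:basic} contains the definitions and the lemma on $\Isom$ schemes, and Section \ref{sec:positivity} contains two vanishing statements. Theorems \ref{thm:compact}, \ref{thm:iks} and \ref{thm:KF} are proved in Sections \ref{sec:compact}, \ref{sec:arbitrary} and \ref{sec:KF}. These three sections are independent, except that the rigidity assertion of Theorem \ref{thm:iks} is a case of Theorem \ref{thm:KF}.

\subsection{Notation}

The ground field is algebraically closed of characteristic zero. By the Lefschetz principle we may take it to be $\mathbb{C}$, and we do so. A manifold is a smooth irreducible variety. A \emph{family} is a smooth projective morphism $\varphi:\sX\to Z$ onto a manifold, whose fibers are canonically polarized manifolds. Its Kodaira--Spencer map is $\ks_\varphi:\sT_Z\to R^1\varphi_*\sT_{\sX/Z}$. Its variation $\Var\varphi$ is the dimension of the image of $Z$ in $\fM_h$, or equivalently the generic rank of $\ks_\varphi$. It is isotrivial if $\Var\varphi=0$. Finite \'etale covers are connected.

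\section{Basic concepts}
\label{sec:basic}

\begin{defn}
\label{def:rigid}
A \emph{deformation} of a family $X\to U$ is a family $\sX\to U\times T$, with $T$ a smooth curve, such that $\sX_{t_0}\cong X$ over $U$ for some $t_0\in T$. The family $X\to U$ is \emph{rigid} if every deformation satisfies $\sX_t\cong X$ over $U$ for all $t\in T$. A map to $\fM_h$ is rigid if its family is. Taking $U$ to be a point defines rigid manifolds.
\end{defn}

The iterated Kodaira--Spencer map is needed only for families of surfaces over a curve.

\begin{defn}
\label{def:iks}
Let $f:X\to U$ be a family of surfaces over a smooth curve. Consider the exact sequences
\begin{gather}
0\to\sT_{X/U}\to\sT_X\to f^*\sT_U\to0,\label{eq:T}\\
0\to\wedge^2\sT_{X/U}\to\wedge^2\sT_X\to f^*\sT_U\otimes\sT_{X/U}\to0.\label{eq:wedge}
\end{gather}
Composing their edge maps gives
\[
\iks_f:\sT_U^{\otimes2}\to\sT_U\otimes R^1f_*\sT_{X/U}\to R^2f_*(\wedge^2\sT_{X/U}).
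\]
\end{defn}

\begin{defn}
A family $\varphi:\sX\to A\times B$ is \emph{constant along $B$} if $\ks_\varphi$ kills the summand $\sT_B$ of $\sT_{A\times B}$ at the generic point.
\end{defn}

The next lemma turns this generic condition into a global one. It uses two standard facts. Canonically polarized manifolds have no non-zero vector fields, and the $\Isom$ scheme of two families is finite and unramified over the base (see \cite{Vie95}).

\begin{lem}
\label{lem:constant}
Let $\varphi:\sX\to A\times B$ be constant along $B$, and let $\sX_b\to A$ be its restriction to $A\times\{b\}$ for some $b\in B$. Then there is a finite \'etale cover $B'\to B$ such that $\sX\times_BB'\cong\sX_b\times B'$ over $A\times B'$. In particular, the families $\sX_b\to A$, for $b\in B$, are all isomorphic.
\end{lem}

\begin{proof}
The fibers have no vector fields, so $R\varphi_*\sT_{\sX/A\times B}$ is locally represented by a complex of vector bundles in degrees $\geq1$. Thus $R^1\varphi_*\sT_{\sX/A\times B}$ is torsion free, and $\ks_\varphi$ kills $\sT_B$ everywhere. Hence, near a point $(a,b)$, the coordinate vector fields of $B$ lift to $\sX$. Their flows, applied one after another, give a local analytic section of
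\[
I:=\Isom_{A\times B}(\sX_b\times B,\sX)\to A\times B
\]
which is the identity along $A\times\{b\}$.

Let $I_0$ be a reduced irreducible component of $I$ containing this section. It is finite, unramified and dominant over the normal variety $A\times B$, hence \'etale \cite[I, \S9]{SGA1}. It contains the identity section over $A\times\{b\}$, so the corresponding subgroup of $\pi_1(A)\times\pi_1(B)$ contains $\pi_1(A)$. Therefore $I_0=A\times B'$ for a finite \'etale cover $B'\to B$. The tautological isomorphism over $I_0$ is the one we want.
\end{proof}

\begin{cor}
\label{cor:product}
A family of curves over a product of manifolds $A\times B$ is constant along $A$ or along $B$.
\end{cor}

\begin{proof}
Otherwise, at a general point $(a,b)$ some $v\in T_aA$ and some $w\in T_bB$ have non-zero Kodaira--Spencer classes. Choose smooth locally closed curves $A_0\subseteq A$ and $B_0\subseteq B$ tangent to $v$ and $w$. By Lemma \ref{lem:constant}, the family is isotrivial neither over $A_0\times\{b\}$ nor over $\{a\}\times B_0$. Its restriction to $A_0\times B_0$ then contradicts Theorem \ref{thm:AP}.
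\end{proof}

\section{Positivity and vanishing}
\label{sec:positivity}

Both vanishing statements of this section come from the following classical theorem.

\begin{thm}[\cite{Ara71}; see also \cite{Szp79}]
\label{thm:ample}
If $S\to C$ is a non-isotrivial family of curves over a smooth projective curve, then $\omega_{S/C}$ is ample.
\end{thm}

\begin{rem}
\label{rem:nef}
An isotrivial family becomes a product on a finite cover, by Lemma \ref{lem:constant}. Testing on curves, we see that the relative canonical sheaf of every family of curves over a projective manifold is nef. A nef and relatively ample line bundle becomes ample when tensored with the pullback of an ample one. So by induction the fibers of $f$ in Notation \ref{not:tower} are canonically polarized.
\end{rem}

\begin{lem}
\label{lem:H1}
In Notation \ref{not:tower}, if $U$ is projective and no $f_i$ is isotrivial, then $H^1(X,\sT_{X/U})=0$.
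\end{lem}

\begin{proof}
Let $\sL_i$ be the pullback of $\omega_{X_i/X_{i-1}}$ to $X$. Then $\sT_{X/U}$ is a successive extension of the $\sL_i^{-1}$. Each $\sL_i$ is nef. Also, $\sL_i^2$ is not numerically trivial, by Theorem \ref{thm:ample} applied over a general curve in $X_{i-1}$. By Kawamata--Viehweg vanishing, a line bundle $\sL$ on a projective manifold with these two properties has $H^1(\sL^{-1})=0$ (see \cite[\S4.3]{Laz04} or \cite{DP03}).
\end{proof}

\begin{lem}
\label{lem:H0}
Let $g:S\to C$ be a non-isotrivial family of curves over a smooth projective curve, and set $\sE:=R^1g_*\sT_{S/C}$. Then $H^0(C,\Sym^m\sE)=0$ for all $m\geq1$.
\end{lem}

\begin{proof}
Let $P\subseteq S^m$ be the $m$-fold fiber product of $S$ over $C$, and let $\sL$ be the restriction of $\omega_{S/C}^{\boxtimes m}$ to $P$. Then $P$ is a projective manifold of dimension $m+1$, and $\sL$ is ample. By the K\"unneth formula, the only non-zero direct image of $\sL^{-1}$ on $C$ is the $m$-th one, which is $\sE^{\otimes m}$. So $H^0(C,\sE^{\otimes m})=H^m(P,\sL^{-1})=0$ by Kodaira vanishing. Finally, $\Sym^m\sE$ is a direct summand of $\sE^{\otimes m}$.
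\end{proof}

\section{Compact bases}
\label{sec:compact}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
(1) Let $\sX\to U\times T$ be a deformation of $f$. By Lemma \ref{lem:H1} and semicontinuity, $\sT_{\sX/U\times T}$ has no $H^1$ on the preimage of some affine neighborhood of $t_0$. Hence $\sX$ is constant along $T$, and Lemma \ref{lem:constant} applies.

(2) Suppose that $f_i$ is isotrivial. We show by induction on $j\geq i$ that there is a finite \'etale cover $W\times Y\to X_j$ with $\dim Y>0$, such that the map to $U$ factors through $W$. For $j=i$ this is Lemma \ref{lem:constant}, with $A$ a point and $B=X_{i-1}$. Given such a cover of $X_j$, pull $f_{j+1}$ back to $W\times Y$. By Corollary \ref{cor:product} and Lemma \ref{lem:constant}, after a finite \'etale cover of one factor, this family is pulled back from a family over the other factor. Replacing the other factor by the total space of that family gives the required cover of $X_{j+1}$.

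Now take $j=n$. The map $W\to U$ is smooth and proper, so in its Stein factorization $W\to U'\to U$ the first map is smooth and the second is finite \'etale. For $u\in U'$, the product $W_u\times Y$ is a finite \'etale cover of a fiber of $f$. Therefore $W_u$ and $Y$ are canonically polarized.

Lastly, let $\sY\to T$ be a non-isotrivial deformation of $Y$. Then $W_u\times\sY\to T$ is non-isotrivial too, because $H^1(\sT_{\sY_t})$ is a direct summand of $H^1(\sT_{W_u\times\sY_t})$. So the deformation $W\times\sY\to U'\times T$ shows that $W\times Y\to U'$ is not rigid.
\end{proof}

\section{Arbitrary bases}
\label{sec:arbitrary}

In this section we assume the hypotheses of Theorem \ref{thm:iks}. Write $Y:=X_1$ and $g:=f_2$, and let $\sE:=R^1g_*\sT_{X/Y}$. This is a vector bundle whose formation commutes with base change. Since $\Var g=2$, the map $\ks_g:\sT_Y\to\sE$ is injective at the generic point. In particular, $X_u\to Y_u$ is non-isotrivial for general $u\in U$. By Lemma \ref{lem:H0}, a section of $\sE$ or of $\Sym^2\sE$ vanishes on the general $Y_u$. Hence
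\begin{equation}
\label{eq:nosections}
H^0(Y,\sE)=H^0(Y,\Sym^2\sE)=0.
\end{equation}
All of this remains true when $U$ is shrunk.

\begin{proof}[Proof of Theorem \ref{thm:iks}]
Suppose that $\iks_f$ is not injective. Shrinking $U$, we may assume that $\iks_f=0$, that $U$ is affine, and that $\sT_U$ is trivialized by a nowhere vanishing $1$-form $\tau$. We regard $\tau$ also as a form on $X$ and on $Y$. The surjection in \eqref{eq:wedge} is then the contraction
\[
\iota(v\wedge w)=\tau(v)w-\tau(w)v .
\]

\emph{Step 1: a twisted endomorphism of $\sT_Y$.} The equality $\iks_f=0$ says that the class of \eqref{eq:T} in $H^1(X,\sT_{X/U})$ lifts through $\iota$ to $H^1(X,\wedge^2\sT_X)$. A lift is the class of an extension $\sG$ of $\sO_X$ by $\wedge^2\sT_X$ that maps to the extension \eqref{eq:T}. Composing with $dg$ yields a commutative diagram with exact rows
\[
\begin{CD}
0@>>>\wedge^2\sT_X@>>>\sG@>>>\sO_X@>>>0\\
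@. @VV{dg\circ\iota}V @VVV @| @.\\
0@>>>g^*\sT_{Y/U}@>>>g^*\sT_Y@>{\tau}>>\sO_X@>>>0.
\end{CD}
\]
Under the isomorphism $\iota:\wedge^2\sT_Y\to\sT_{Y/U}$, the left vertical arrow is $\wedge^2dg$. So it is surjective, with kernel $\sT_{X/Y}\wedge\sT_X\cong\sT_{X/Y}\otimes g^*\sT_Y$. The snake lemma gives an exact sequence
\[
0\to\sT_{X/Y}\otimes g^*\sT_Y\to\sG\to g^*\sT_Y\to0 .
\]
Pushing it forward by $g$, we obtain an edge map
\[
\Phi:\sT_Y\to\sE\otimes\sT_Y .
\]

\emph{Step 2: the first column of $\Phi$.} On a small affine open subset of $Y$, choose a frame $e_1,e_2$ of $\sT_Y$ with $\tau(e_1)=0$ and $\tau(e_2)=1$. Set $a:=\ks_g(e_1)$ and $b:=\ks_g(e_2)$. Lift $e_1$ and $e_2$ to vector fields $x_\alpha$ and $y_\alpha$ on an open cover of the preimage in $X$. Then $a$ and $b$ are represented by the cocycles $a_{\alpha\beta}=x_\beta-x_\alpha$ and $b_{\alpha\beta}=y_\beta-y_\alpha$. Both take values in the line bundle $\sT_{X/Y}$, so $a_{\alpha\beta}\wedge b_{\alpha\beta}=0$. The sections $y_\alpha\wedge x_\alpha$ of $\wedge^2\sT_X\subseteq\sG$ lift $e_1$, and
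\[
y_\beta\wedge x_\beta-y_\alpha\wedge x_\alpha=b_{\alpha\beta}\wedge x_\alpha-a_{\alpha\beta}\wedge y_\alpha .
\]
Thus $\Phi(e_1)=b\otimes e_1-a\otimes e_2$. That is, for some local sections $c$ and $d$ of $\sE$,
\[
\Phi=\begin{pmatrix}b&c\\-a&d\end{pmatrix}.
\]

\emph{Step 3: trace and determinant.} The expressions $\tr\Phi=b+d$ and $\det\Phi=bd+ac$ do not depend on the frame. They are global sections of $\sE$ and $\Sym^2\sE$, so they vanish by \eqref{eq:nosections}. Therefore
\[
b^2=ac .
\]
At the generic point of $Y$, however, $a$ and $b$ are linearly independent. So they can be taken as two of the variables of the polynomial ring $\Sym^\bullet\sE$, and $a$ does not divide $b^2$. This contradiction shows that $\iks_f$ is injective.

It follows that $\ks_f$ is injective, so $f$ is not isotrivial. The general fiber of $f$ is an iterated Kodaira fibration, so $f$ is rigid by Theorem \ref{thm:KF}.
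\end{proof}

\begin{rem}
The argument in \cite[\S6]{Pat14} passes through the generic vanishing of $R^1f_*(\sT_X\otimes g^*\sT_{Y/U})$. If $\ks_g$ drops rank along a curve dominating $U$, then $\operatorname{coker}\ks_g\subseteq R^1g_*\sT_X$ has torsion along that curve, and this torsion contributes to the sheaf in question. The duality step in the arXiv version of \cite{Pat14} appears to leave it out of account. The proof above uses the rank of $\ks_g$ only at the generic point, so it covers this case as well.
\end{rem}

\section{Rigidity of iterated Kodaira fibrations}
\label{sec:KF}

Only one feature of iterated Kodaira fibrations matters for Theorem \ref{thm:KF}.

\begin{defn}
Let $V$ be a smooth projective variety over a field of characteristic zero. A \emph{good fibration} of $V$ is a smooth morphism $p:V\to C$, with geometrically connected fibers, onto a smooth projective curve of genus at least two, such that $H^1(V,\sT_{V/C})=0$.
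\end{defn}

By Lemma \ref{lem:H1}, the map from an iterated Kodaira fibration to its bottom curve is a good fibration. We first deduce Theorem \ref{thm:KF} from the following proposition, and then prove the proposition.

\begin{prop}
\label{prop:bottom}
Let $\sX\to Z$ be a family, one closed fiber of which has a good fibration, and let $K$ be the function field of $Z$. Then there are a finite extension $K'/K$ and a good fibration $p:\sX_{K'}\to C$ over $K'$ such that
\begin{enumerate}
\item $K'/K$ is unramified at every prime divisor of $Z$, and
\item $C$ has good reduction at every prime divisor of the normalization $Z'$ of $Z$ in $K'$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:KF}]
Apply Proposition \ref{prop:bottom} to a deformation $\varphi:\sX\to Z=U\times T$ of $f$. Away from finitely many points of the surface $Z$, the map $Z'\to Z$ is \'etale and $C$ extends to a family of curves $\psi$ over $Z'$. In particular this holds over $U\times T^\circ$ for some dense open $T^\circ\subseteq T$. Every finite \'etale cover of $U\times T^\circ$ is dominated by a product of finite \'etale covers of the factors. So Corollary \ref{cor:product} shows that, at the generic point, $\ks_\psi$ kills $\sT_U$ or $\sT_T$.

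Set $V:=\sX_{K'}$. For every derivation $v$ of $K'$ over $\mathbb{C}$, functoriality of the Kodaira--Spencer class gives
\[
dp\,(\ks_\varphi(v))=p^*\ks_\psi(v)\quad\text{in }H^1(V,p^*\sT_C).
\]
The map $dp:H^1(V,\sT_V)\to H^1(V,p^*\sT_C)$ is injective, because $H^1(V,\sT_{V/C})=0$. Hence $\varphi$ is constant along $U$ or along $T$. In the first case Lemma \ref{lem:constant} would make all fibers over $U\times\{t_0\}$ isomorphic, whereas $f$ is not isotrivial. So $\varphi$ is constant along $T$, and Lemma \ref{lem:constant} gives $\sX_t\cong X$ over $U$ for all $t\in T$.
\end{proof}

The proof of Proposition \ref{prop:bottom} uses three known results. In (b) and (c), the ground field is the fraction field of a discrete valuation ring of residue characteristic zero, and $\pi_1$ is the geometric \'etale fundamental group.
\begin{enumerate}
\item[(a)] If $p:V\to C$ is a smooth projective morphism onto a smooth projective curve, then the dual of $R^1p_*\sO_V$ is nef \cite{Gri70}.
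\item[(b)] If a smooth proper variety has good reduction, then the outer action of inertia on its $\pi_1$ is trivial. This follows from the specialization isomorphism \cite[X, 3.9]{SGA1}.
\item[(c)] For smooth proper curves of genus at least two, the converse of (b) holds \cite{Oda95}, \cite[\S5]{Tam97}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:bottom}]
\emph{Step 1: the geometric generic fiber has a good fibration.} Let $p_0:V_0\to C_0$ be a good fibration of the fiber over $z\in Z$. Since $\deg\sT_{C_0}<0$, (a) gives $H^0(C_0,R^1p_{0*}\sO_{V_0}\otimes\sT_{C_0})=0$. By the Leray spectral sequence,
\[
p_0^*:H^1(C_0,\sT_{C_0})\to H^1(V_0,p_0^*\sT_{C_0})
\]
is then surjective.

Let $(R,\fm)$ be the completed local ring of $Z$ at $z$. Suppose that $p_0$ has been extended to a morphism from $\sX_{R/\fm^j}$ to a deformation of $C_0$ over $R/\fm^j$. Curves are unobstructed, so the target lifts to $R/\fm^{j+1}$. The obstruction to lifting the morphism lies in $H^1(V_0,p_0^*\sT_{C_0})\otimes\fm^j/\fm^{j+1}$. Changing the lift of the target by a class $\xi$ changes this obstruction by $p_0^*\xi$, so for some lift it vanishes. By induction and Grothendieck's existence theorem, $p_0$ extends to a morphism $\sX_R\to\sC$ onto a family of curves over $R$.

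Smoothness, connectedness of the fibers and the vanishing of $H^1$ pass from the closed fiber to the generic one. Thus $\sX_K$ has a good fibration over some extension field of $K$. Spreading out and specializing, we obtain a good fibration $p:V:=\sX_{\oK}\to C$ over the algebraic closure $\oK$.

\emph{Step 2: descent and good reduction.} The group $\Gamma:=\Gal(\oK/K)$ acts on the scheme $V$. Let $\Gamma'$ be the stabilizer of the subfield $\oK(C)\subseteq\oK(V)$. It is open, because $p$ is defined over a finite extension of $K$. Let $K'$ be its fixed field. By Galois descent, $C$ and $p$ are defined over $K'$.

The map $\pi_1(V)\to\pi_1(C)$ is surjective, as $p$ has connected fibers. Let $N$ be its kernel. A curve in $V$ is contracted by $p$ if and only if the fundamental group of its normalization maps into $N$. Indeed, if the curve dominates $C$, then the image of this group has finite index in the infinite group $\pi_1(C)$.

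Now let $I\subseteq\Gamma$ be any inertia group over a prime divisor of $Z$. By (b), the outer action of $I$ on $\pi_1(V)$ is trivial, so $I$ preserves $N$. Hence $I$ permutes the curves contracted by $p$, and so it permutes the fibers of $p$. This means that $I\subseteq\Gamma'$, which proves (1). Moreover, the outer action of $I$ on the quotient $\pi_1(C)=\pi_1(V)/N$ is trivial, so (2) follows from (c).
\end{proof}

\begin{thebibliography}{Tam97}

\bibitem[Ara71]{Ara71} S.~Ju. Arakelov, \emph{Families of algebraic curves with fixed degeneracies}, Math. USSR Izv. \textbf{5} (1971), 1277--1302.

\bibitem[Cat91]{Cat91} F. Catanese, \emph{Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations}, Invent. Math. \textbf{104} (1991), 263--289.

\bibitem[DP03]{DP03} J.-P. Demailly and T. Peternell, \emph{A Kawamata--Viehweg vanishing theorem on compact K\"ahler manifolds}, J. Differential Geom. \textbf{63} (2003), 231--277.

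\bibitem[Gri70]{Gri70} P.~A. Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES \textbf{38} (1970), 125--180.

\bibitem[Hit87]{Hit87} N. Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. \textbf{54} (1987), 91--114.

\bibitem[Hor76]{Hor76} E. Horikawa, \emph{On deformations of holomorphic maps III}, Math. Ann. \textbf{222} (1976), 275--282.

\bibitem[JY83]{JY83} J. Jost and S.-T. Yau, \emph{Harmonic mappings and K\"ahler manifolds}, Math. Ann. \textbf{262} (1983), 145--166.

\bibitem[Kas68]{Kas68} A. Kas, \emph{On deformations of a certain type of irregular algebraic surface}, Amer. J. Math. \textbf{90} (1968), 789--804.

\bibitem[Kov05]{Kov05} S.~J. Kov\'acs, \emph{Strong non-isotriviality and rigidity}, in Recent progress in arithmetic and algebraic geometry, Contemp. Math. \textbf{386}, Amer. Math. Soc., 2005.

\bibitem[KL10]{KL10} S.~J. Kov\'acs and M. Lieblich, \emph{Boundedness of families of canonically polarized manifolds: a higher dimensional analogue of Shafarevich's conjecture}, Ann. of Math. \textbf{172} (2010), 1719--1748.

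\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Nag18]{Nag18} I. Nagamachi, \emph{Criteria for good reduction of hyperbolic polycurves}, arXiv:1801.08728.

\bibitem[NT19]{NT19} I. Nagamachi and T. Takamatsu, \emph{The Shafarevich conjecture and some extension theorems for proper hyperbolic polycurves}, arXiv:1911.01022.

\bibitem[Oda95]{Oda95} T. Oda, \emph{A note on ramification of the Galois representation on the fundamental group of an algebraic curve, II}, J. Number Theory \textbf{53} (1995), 342--355.

\bibitem[Par68]{Par68} A.~N. Parshin, \emph{Algebraic curves over function fields. I}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{32} (1968), 1191--1219.

\bibitem[Pat14]{Pat14} Zs. Patakfalvi, \emph{Arakelov--Parshin rigidity of towers of curve fibrations}, Math. Z. \textbf{278} (2014), 859--892. Section numbers refer to arXiv:1010.3069.

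\bibitem[Pat16]{Pat16} Zs. Patakfalvi, \emph{Fibered stable varieties}, Trans. Amer. Math. Soc. \textbf{368} (2016), 1837--1869; arXiv:1208.1787.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Szp79]{Szp79} L. Szpiro, \emph{Sur le th\'eor\`eme de rigidit\'e de Parsin et Arakelov}, Ast\'erisque \textbf{64} (1979), 169--202.

\bibitem[Tam97]{Tam97} A. Tamagawa, \emph{The Grothendieck conjecture for affine curves}, Compositio Math. \textbf{109} (1997), 135--194.

\bibitem[Vie95]{Vie95} E. Viehweg, \emph{Quasi-projective moduli for polarized manifolds}, Springer, 1995.

\bibitem[VZ03]{VZ03} E. Viehweg and K. Zuo, \emph{Discreteness of minimal models of Kodaira dimension zero and subvarieties of moduli stacks}, in Surveys in differential geometry VIII, Int. Press, 2003, 337--356.

\end{thebibliography}

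\end{document}
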